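\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ii}{\mathrm i}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\Iang}{I_{\mathrm{ang}}}
\newcommand{\Irad}{I_{\mathrm{rad}}}

\title[Universality of the inverse of a random matrix]{On the inverse of a random
matrix: universality in total variation and the smallest singular value of products}
\author{Claude}
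\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be an $n\times n$ real random matrix whose entries are independent,
centered and sub-gaussian with variance one, and let $G$ be a standard Gaussian
matrix. We prove that for every fixed $n\times k$ matrix $B$ with $k\le n^c$ there
is a coupling under which
\[
 \|A^{-1}B-G^{-1}B\|_{\op}\le e^{-n^c}\|B\|_{\op}
\]
with probability $1-O(n^{-c})$. If the entries have densities of uniformly bounded
variation, the two laws are close in total variation. In particular, the normal
vector of a random hyperplane is asymptotically uniform on the sphere, jointly in
all $n$ coordinates. We deduce that the law of $s_{\min}(MAN)$ is universal,
uniformly over all invertible $M$ and $N$, and that its scale is
$\sqrt n/(\|M^{-1}\|_{\HS}\|N^{-1}\|_{\HS})$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

The smallest singular value $s_{\min}(A)=\|A^{-1}\|_{\op}^{-1}$ of an $n\times n$
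random matrix $A$ is the most studied statistic of its inverse. Throughout, $G$
denotes an $n\times n$ matrix with independent standard Gaussian entries.
Edelman~\cite{Edelman} found the limit law of $\sqrt n\,s_{\min}(G)$. For
standardized i.i.d.\ sub-gaussian entries, Rudelson and Vershynin~\cite{RV08}
obtained the bound
\begin{equation}\label{eq:RV}
 \PP\bigl(s_{\min}(A)\le \varepsilon/\sqrt n\bigr)\le C\varepsilon+e^{-cn},
\end{equation}
and Tao and Vu~\cite{TV} showed that Edelman's law holds as soon as the entries
have sufficiently many moments. The bound \eqref{eq:RV} has since been extended to
heavy-tailed and inhomogeneous entries~\cite{RT,LTV}, and its sharp constant has
been determined~\cite{SSS,HC,Gong}.

Letwin and Polavarapu~\cite{LP} considered the product $MA$ with a fixed invertible
matrix $M$. Under a fourth moment bound they proved the analogue of \eqref{eq:RV}
at the scale $\|M^{-1}\|_{\HS}^{-1}$. Their main step shows that the unit normal
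$z$ to $n-1$ columns of $A$ satisfies $\E[zz^\top]\asymp n^{-1}\Id$.
H\"aggblom~\cite{Hag} then found the asymptotics of this lower tail for
polynomially small $\varepsilon$ and symmetric i.i.d.\ sub-gaussian entries; see
\cite{SYY} for a combinatorial model. Earlier, Nguyen and Vu~\cite{NV} had proved
for i.i.d.\ sub-gaussian entries that $\|z\|_\infty=O(\sqrt{\log n/n})$ and that
any $n^c$ coordinates of $\sqrt n z$ are asymptotically Gaussian.

Each of these results says that one particular statistic of $A^{-1}$ behaves as it
does for $G^{-1}$. The question behind them is how much of the inverse is
universal. Our main result shows that on any fixed subspace of dimension $n^c$, all
of it is.

\begin{theorem}\label{thm:main}
Let $A=(a_{rj})$ be an $n\times n$ real random matrix with independent entries
such that
\[
 \E[a_{rj}]=0,\qquad \E[a_{rj}^2]=1,\qquad \E\exp(a_{rj}^2/K^2)\le2 .
\]
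Let $B$ be a fixed $n\times k$ matrix and let $\delta\in(0,1)$. Then $A$ and $G$
can be coupled so that, with probability at least
\begin{equation}\label{eq:prob}
 1-\frac{C\,(K+k+\log(n/\delta))^{C}}{\sqrt n},
\end{equation}
the matrix $A$ is invertible and
\[
 \|A^{-1}B-G^{-1}B\|_{\op}\le\delta\|B\|_{\op}.
\]
If moreover every entry has a density whose total variation is at most $1/\delta$,
then there is a coupling under which $A^{-1}B=G^{-1}B$ with probability at least
\eqref{eq:prob}. Here $C$ is an absolute constant.
\end{theorem}

\begin{remark}
The entries need not be symmetric or identically distributed, and only two of their
moments match the Gaussian ones. The theorem says, for instance, that if $n^c$
prescribed linear systems are solved and the solutions are reported with independent
Gaussian errors of size $e^{-n^c}$ (the right-hand sides being unit vectors), then
no test can tell whether the coefficients were random signs or Gaussian. Nothing of
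this kind holds for $AB$, as $B=e_1$ shows. Some restriction on $k$ is needed, since
$A^{-1}$ determines $A$.
\end{remark}

Although $B$ has low rank, Theorem~\ref{thm:main} controls products with
deterministic matrices of full rank. For a norm $\|\cdot\|$ on $\R^n$ and an
invertible matrix $M$, put
\[
 s(MA)=\min_{\|x\|=1}|MAx|,\qquad
 \sigma=\frac{\|M^{-1}\|_{\HS}\,\E\|g\|}{\sqrt n},
\]
where $|\cdot|$ is the Euclidean norm and $g$ is a standard Gaussian vector in
$\R^n$.

\begin{theorem}\label{thm:smin}
There are absolute constants $p,c>0$ with the following property. Suppose that the
entries of $A$ are independent with mean zero, variance one and
$\E|a_{rj}|^p\le K$. Then for every invertible $M$ and every norm on $\R^n$ there
is a coupling of $A$ and $G$ such that
\[
 \PP\Bigl(\Bigl|\frac{s(MA)}{s(MG)}-1\Bigr|>Cn^{-c}\Bigr)\le Cn^{-c}.
\]
Moreover, for every $\varepsilon>0$,
\[
 \PP\bigl(\sigma\,s(MA)\le\varepsilon\bigr)\le C\varepsilon+Cn^{-c},\qquad
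 \PP\bigl(\sigma\,s(MA)\ge1/\varepsilon\bigr)\le C\varepsilon^{1/3}+Cn^{-c}.
\]
The constant $C$ depends only on $K$.
\end{theorem}

For the norm $\|x\|=|N^{-1}x|$ we have $s(MA)=s_{\min}(MAN)$. Thus the law of
$s_{\min}(MAN)$ is universal however ill-conditioned $M$ and $N$ are, and its scale
is $\sqrt n/(\|M^{-1}\|_{\HS}\|N^{-1}\|_{\HS})$. The case $M=N=\Id$ is the theorem
of Tao and Vu, and the case $N=\Id$ gives the law at the scale found in~\cite{LP}.
Corollary~\ref{cor:edelman} identifies the limit when $M^{-1}$ and $N^{-1}$ have
large stable rank. We also obtain the following description of normal vectors and
singular vectors.

\begin{corollary}\label{cor:vectors}
Let $A$ be as in Theorem~\ref{thm:main}, with $K$ fixed and $n\to\infty$. Let $z$
be a unit normal to the first $n-1$ rows and let $v$ be a unit right singular
vector for $s_{\min}(A)$, each with an independent random sign. Let $\theta$ be
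uniform on $S^{n-1}$.
\begin{enumerate}
\item[(a)] There is a coupling with $|z-\theta|\le e^{-n^c}$ with probability
$1-O(n^{-1/4})$. If the entries have densities of uniformly bounded variation, then
$\TV(z,\theta)=O((\log n)^C/\sqrt n)$.
\item[(b)] There is a coupling with $\|v-\theta\|_\infty\le n^{-1/2-c}$ with
probability $1-o(1)$.
\item[(c)] For $t\in\R$ and $u\ge0$,
\[
 \PP\bigl(n\|z\|_\infty^2\le 2\log n-\log(\pi\log n)+t\bigr)\to\exp(-e^{-t/2}),
 \qquad
 \PP\bigl(n^{3/2}\min_j|z_j|>u\bigr)\to e^{-\sqrt{2/\pi}\,u},
\]
and the first limit also holds for $v$.
\end{enumerate}
\end{corollary}

We assume more moments than~\cite{LP}, and our error probabilities are polynomially
rather than exponentially small. Theorem~\ref{thm:smin} therefore does not replace
the bounds of~\cite{LP,Hag} for very small $\varepsilon$. We have not optimized the
exponents $C$ and $p$.

Section~\ref{sec:2} fixes notation and outlines the argument. Section~\ref{sec:3}
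shows that the preimage under $A$ of a fixed subspace is delocalized and
arithmetically unstructured. Section~\ref{sec:4} proves a local limit theorem on
such subspaces. Section~\ref{sec:5} combines the two to prove
Theorem~\ref{thm:main}, and Section~\ref{sec:6} derives the applications.

\section{Preliminaries and proof overview}\label{sec:2}

\subsection{Notation and conventions}\label{subsec:notation}

The letters $C,c$ denote positive absolute constants that may vary between
occurrences; in Section~\ref{sec:6}, multiplicative constants may depend on $K$.
Matrices and tensors carry the Hilbert--Schmidt inner product. We write
$x\wedge y=\frac12(xy^\top-yx^\top)$, and $x\cdot y=\sum_jx_jy_j$ for real or
complex vectors. The rows of $A$ are $Y_1,\dots,Y_n$, viewed as column vectors.

In Sections~\ref{sec:3}--\ref{sec:5}, until the proof of Theorem~\ref{thm:main}, we
work with a slightly smoothed matrix. Its entries are independent with mean zero
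and variance one, and
\begin{equation}\label{eq:standing}
 \E\exp(a_{rj}^2/\Lambda^2)\le2,\qquad a_{rj}=a_{rj}^0+\tau g_{rj},\qquad
 100\log(n/\tau)\le\Lambda\le n^{c_0}.
\end{equation}
Here $\tau\in(0,1]$, the variable $g_{rj}$ is standard Gaussian and independent of
$a^0_{rj}$, and $c_0$ is a sufficiently small absolute constant. We take $n$ large,
so that absolute constants are absorbed by powers of $\Lambda$. Such a matrix is
almost surely invertible. Estimates stated for subspaces of dimension at most
$\Lambda$ will also be used in dimension up to $\Lambda+3$, which amounts to
increasing $\Lambda$.

We use the following standard facts.

First, let $\xi$ be a column of $A$ and $\Pi$ a fixed orthogonal projection of rank
$d$. Then
\begin{equation}\label{eq:HW}
 \PP\bigl(\bigl||\Pi\xi|-\sqrt d\bigr|>t\bigr)\le2e^{-ct^2/\Lambda^4}
\end{equation}
by \cite[Theorem 6.3.2]{Ver}. If $A_J$ consists of $\ell$ columns of $A$, the net
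argument of \cite[Theorem 4.4.5]{Ver} gives
\begin{equation}\label{eq:norm}
 \PP\bigl(\|\Pi A_J\|_{\op}>C\Lambda\sqrt{d+\ell}\bigr)\le2e^{-d-\ell}.
\end{equation}

Second, Esseen's inequality~\cite{Esseen} states that every real random variable
$\xi$ satisfies
\begin{equation}\label{eq:Esseen}
 \sup_u\PP(|\xi-u|\le1)\le C\int_0^1|\E e^{\ii s\xi}|\,ds .
\end{equation}

Third, we need two $L^1$ Poincar\'e inequalities. Let $\gamma$ be the standard
Gaussian measure in any dimension, and let $\mu$ be the Haar probability measure on
$SO(n)$ with the Hilbert--Schmidt metric. For functions of class $W^{1,1}$,
\begin{equation}\label{eq:Poincare}
 \int\Bigl|f-\int f\,d\gamma\Bigr|\,d\gamma\le C\int|\nabla f|\,d\gamma,\qquad
 \int\Bigl|f-\int f\,d\mu\Bigr|\,d\mu\le\frac C{\sqrt n}\int|\nabla f|\,d\mu .
\end{equation}
Both follow from the isoperimetric inequality of Bakry and Ledoux~\cite{BL}, the
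Ricci curvature of $SO(n)$ being $(n-2)/4$. We also write $\gamma$ for the standard
Gaussian density.

\subsection{Overview of the proof}

Consider first the normal vector $z$ to $n-1$ rows, and let $\rho$ be its density
on the sphere. By \eqref{eq:Poincare}, it suffices to prove that
$\|\nabla\rho\|_{L^1}=o(\sqrt n)$. Rotating $z$ is the same as rotating all the
rows, so $\nabla\rho$ is a sum of $n-1$ terms, one for each row. We need each term
to be $o(n^{-1/2})$.

Condition on all rows but $Y_r$. Then $z$ lies in a known plane, with orthonormal
basis $U$, and it depends on $Y_r$ only through $\zeta=U^\top Y_r$. The $r$-th term
is therefore governed by the change in the law of $\zeta$ when $U$ is rotated. The
Gaussian approximation to this law does not change at all. The first Edgeworth
correction has size $n^{-1/2}$, which is just too large. However, it is odd in
$\zeta$, whereas $\zeta$ and $-\zeta$ produce the same normal line, so its
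contribution cancels. What remains has size about $1/n$.

For a general $B$ with orthonormal columns, the plane becomes a subspace of
dimension $k+1$. The symmetry $\zeta\mapsto-\zeta$ becomes the reflection in a point
whose distance from the origin is controlled by the $r$-th row of $B$, and most of
these rows are short. We must also treat a $k\times k$ radial part of $A^{-1}B$. The
two parts are estimated alternately: a rough radial bound gives the angular bound,
which in turn gives a precise radial bound.

Several ingredients have earlier sources. Tao and Vu~\cite{TV} introduced the ideas
of projecting rows onto a low-dimensional kernel in order to apply a central limit
theorem, and of recovering $\|A^{-1}\|_{\op}$ from a small sample of the inverse.
The fact that the logarithmic derivative of the density of a statistic is a
conditional expectation underlies the work of Stam~\cite{Stam} and
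Blachman~\cite{Blachman}. Section~\ref{sec:3} adapts arguments from
\cite{RV15,NV} and \cite{RV08,LTV}. The new step is to combine the row-by-row
decomposition and the reflection with the Poincar\'e inequality on $SO(n)$.

\section{The structural bound}\label{sec:3}

Fix a subspace $H\subset\R^n$ of dimension at most $\Lambda$. We first show that the
vectors in $A^{-1}H$ have no large coordinates, by the geometric argument of
\cite{RV15,NV}.

\begin{lemma}\label{lem:deloc}
With probability at least $1-e^{-\Lambda}$, every $x\in A^{-1}H$ satisfies
\begin{equation}\label{eq:reg1}
 \|x\|_\infty\le\Lambda^6|x|/\sqrt n .
\end{equation}
\end{lemma}

\begin{proof}
Put $\ell=\lceil\Lambda^8\rceil$. For each index $j$, fix at least $n/(2\ell)$
disjoint sets $J$ of $\ell$ indices other than $j$. For such a pair $(j,J)$, let
$\Pi$ be the projection onto the orthogonal complement of
$H+\operatorname{span}\{Ae_l:l\notin J\cup\{j\}\}$. It is independent of the columns
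indexed by $J\cup\{j\}$, and its rank lies between $\ell/2$ and $\ell+1$. By
\eqref{eq:HW}, \eqref{eq:norm} and a union bound, with probability at least
$1-e^{-\Lambda}$ all pairs satisfy
\[
 |\Pi Ae_j|\ge\sqrt\ell/2,\qquad \|\Pi A_J\|_{\op}\le C\Lambda\sqrt\ell .
\]
Let $x\in A^{-1}H$ be a unit vector. Given $j$, one of the sets $J$ has
$|x_J|^2\le2\ell/n$. From $\Pi Ax=0$ we get $x_j\Pi Ae_j=-\Pi A_Jx_J$, and so
$|x_j|\le C\Lambda\sqrt{\ell/n}\le\Lambda^6/\sqrt n$.
\end{proof}

Since $\tau$ may be very small, we must also exclude arithmetic structure. For
$\xi=a_{rj}$ and an independent copy $\xi'$, define
\[
 \omega_{rj}(t)=\E\bigl[(1-\cos t(\xi-\xi'))\,\mathbf 1_{\{|\xi|,|\xi'|\le\Lambda^2\}}\bigr],
 \qquad \omega_r(x)=\sum_j\omega_{rj}(x_j).
\]
The identity $1-\cos u=2\sin^2(u/2)$ and the triangle inequality in $L^2$ show that
$\sqrt{\omega_r}$ is $1$-Lipschitz on $\R^n$. By \eqref{eq:standing}, we have
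$\E[(\xi-\xi')^2\mathbf 1_{\{|\xi|,|\xi'|\le\Lambda^2\}}]\ge1$. In particular, with
probability at least $\Lambda^{-5}$ both $|\xi|,|\xi'|\le\Lambda^2$ and
$|\xi-\xi'|\ge1/2$. Consequently
\begin{equation}\label{eq:omega}
 \omega_{rj}(t)\ge\frac{t^2}4\quad\text{if }|t|\le\frac1{2\Lambda^2},\qquad
 \omega_{rj}(t)\ge\Lambda^{-5}\int(1-\cos tu)\,d\mu_{rj}(u)\quad\text{for all }t,
\end{equation}
where $\mu_{rj}$ is a probability measure on $[1/2,2\Lambda^2]$.

These functions control the transforms $\varphi_{rj}(w)=\E e^{wa_{rj}}$. For real
$a,t$ with $|a|\le\Lambda^{-2}$, we have $1\le\varphi_{rj}(a)\le C$ and
\[
 \varphi_{rj}(a)^2-|\varphi_{rj}(a+\ii t)|^2
 =\E\bigl[e^{a(\xi+\xi')}(1-\cos t(\xi-\xi'))\bigr]\ge e^{-2}\omega_{rj}(t).
\]
Together with the Gaussian component in \eqref{eq:standing}, this gives
\begin{equation}\label{eq:mgf}
 |\varphi_{rj}(a+\ii t)|\le\varphi_{rj}(a)\min\bigl\{e^{-c\,\omega_{rj}(t)},\,e^{-\tau^2t^2/2}\bigr\}.
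\end{equation}

Call a subspace \emph{regular} if each of its vectors $x$ satisfies
\eqref{eq:reg1} and
\begin{equation}\label{eq:reg2}
 \min_r\omega_r(x)\ge\min\{|x|^2/4,\sqrt n\}\qquad\text{whenever }|x|\le e^\Lambda .
\end{equation}
The next proof is a version of the least common denominator arguments of
\cite{RV08,LTV}. It is short because we can afford to lose a factor $\Lambda^{Cn}$.

\begin{proposition}\label{prop:regular}
The subspace $A^{-1}H$ is regular with probability at least $1-2e^{-\Lambda}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:deloc} and \eqref{eq:norm}, we may restrict to the event that
\eqref{eq:reg1} holds on $A^{-1}H$ and $\|A\|_{\op}\le\Lambda^2\sqrt n$. Put
$d_0=\sqrt n/(2\Lambda^8)$. By \eqref{eq:omega}, every $x\in A^{-1}H$ with
$|x|\le d_0$ has $\omega_r(x)\ge|x|^2/4$ for all $r$. Note that $d_0^2/4>\sqrt n$.

Suppose that \eqref{eq:reg2} fails at some vector. On the ray through this vector,
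let $x$ be the first point of norm greater than $d_0$ at which
$\min_r\omega_r(x)=\sqrt n$. Then \eqref{eq:reg2} holds at $sx$ for all
$s\in[0,1]$. Choose $y\in n^{-1/2}\Z^n$ with $|x-y|\le1$. Then
$d_0/2\le|y|\le2e^\Lambda$, and since $\sqrt{\omega_r}$ is $1$-Lipschitz,
\begin{equation}\label{eq:y}
 \min_r\omega_r(y)\le2\sqrt n,\qquad
 \min_r\omega_r(sy)\ge c\min\{s^2|y|^2,\sqrt n\}\quad(0\le s\le1).
\end{equation}
Moreover, $Ay$ lies within distance $2\Lambda^2\sqrt n$ of a fixed $1$-net
$\mathcal N$ of the ball of radius $e^{2\Lambda}$ in $H$. We may take
$|\mathcal N|\le e^{3\Lambda^2}$.

Fix $d\in[d_0/2,2e^\Lambda]$ and a lattice point $y$ satisfying \eqref{eq:y} and
$d\le|y|\le2d$. By \eqref{eq:Esseen} and \eqref{eq:mgf}, each coordinate of $Ay$
falls in a given unit interval with probability at most
$C/d+Ce^{-c\sqrt n}\le C/d$. These coordinates are independent, and a ball of radius
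$2\Lambda^2\sqrt n$ is covered by $(C\Lambda^2)^n$ unit cubes. Hence
\begin{equation}\label{eq:onepoint}
 \PP\bigl(\operatorname{dist}(Ay,\mathcal N)\le2\Lambda^2\sqrt n\bigr)\le(\Lambda^C/d)^n .
\end{equation}

We now count these points. Put $h=\Lambda^9d/\sqrt n\ge1$. Each of them satisfies
$\sum_j|y_j|/h+\sqrt n\,\omega_r(y)\le3n$ for some $r$, so their number is at most
\[
 e^{3n}\sum_r\prod_j\ \sum_{t\in n^{-1/2}\Z}\exp\bigl(-|t|/h-\sqrt n\,\omega_{rj}(t)\bigr).
\]
For $u\in[1/2,2\Lambda^2]$ we have
$1-\cos tu\ge c\operatorname{dist}(t,2\pi\Z/u)^2$. Therefore the sum of
$\exp(-\Lambda^{-5}\sqrt n(1-\cos tu))$ over the points of $n^{-1/2}\Z$ in any unit
interval is at most $\Lambda^Cn^{1/4}$. By \eqref{eq:omega} and Jensen's inequality,
the innermost sum above is at most $\Lambda^Chn^{1/4}$. The number of points is thus
at most $(\Lambda^Cd\,n^{-1/4})^n$.

Multiplying by \eqref{eq:onepoint} and summing over dyadic $d$ gives a total
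probability of at most $C\Lambda(\Lambda^Cn^{-1/4})^n\le e^{-n}$.
\end{proof}

\section{The local limit bound}\label{sec:4}

In this section $Y$ is one row of $A$, and we omit the row index. Let $p_j$ be the
density of its $j$-th coordinate $a_j$, and let $\psi$ be the random vector with
coordinates $\psi_j=-(p_j'/p_j)(a_j)$. By \eqref{eq:standing}, $p_j$ is smooth and
positive, and $\psi_j=\E[g_j/\tau\mid a_j]$. It follows that
\begin{equation}\label{eq:crude}
 \bigl(\E\|Y\wedge\psi\|_{\HS}^2\bigr)^{1/2}+\bigl(\E|\psi-Y|^2\bigr)^{1/2}\le(n/\tau)^2 .
\end{equation}

Let $U$ be an $n\times m$ matrix with orthonormal columns, where $m\le\Lambda$, and
let $u_j\in\R^m$ be its rows. Let $f_U$ be the density of $U^\top Y$. With
$\kappa_j=\E[a_j^3]$, the third moment tensor of $U^\top Y$ and the first Edgeworth
correction to $f_U$ are
\[
 \mathcal K_U=\sum_j\kappa_j\,u_j^{\otimes3},\qquad
 q_U=-\tfrac16\langle\mathcal K_U,\nabla^3\gamma\rangle .
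\]
We use two derivatives. For a family $h_U$ of functions on $\R^m$, let
$\mathcal Rh_U(\zeta)$ be the antisymmetric $n\times n$ matrix and
$\mathcal Dh_U(\zeta)$ the vector defined by
\[
 \langle\mathcal Rh_U,\Omega\rangle=\frac{d}{dt}\Big|_{t=0}h_{e^{t\Omega}U}
 \quad(\Omega^\top=-\Omega),\qquad
 \mathcal Dh_U(\zeta)=\nabla h_U(\zeta)+\zeta\,h_U(\zeta).
\]
Both annihilate $\gamma$. Integration by parts in $Y$ against a test function of
$U^\top Y$ gives
\begin{equation}\label{eq:scores}
 \frac{\mathcal Rf_U}{f_U}(\zeta)=\E[Y\wedge\psi\mid U^\top Y=\zeta],\qquad
 \frac{\mathcal Df_U}{f_U}(\zeta)=-\E[U^\top(\psi-Y)\mid U^\top Y=\zeta].
\end{equation}
The next lemma says that on a regular subspace these derivatives can be computed from
$q_U$, with an error of order $1/n$.

\begin{lemma}\label{lem:llt}
If the columns of $U$ span a regular subspace, then
\begin{equation}\label{eq:llt}
 \int_{\R^m}\Bigl(\|\mathcal R(f_U-q_U)\|_{\HS}+|\mathcal D(f_U-q_U)|\Bigr)\,d\zeta\le\frac{\Lambda^C}n .
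\end{equation}
Moreover, $\mathcal Rq_U$ is an odd function of $\zeta$, and
\begin{equation}\label{eq:q}
 \int\bigl(\|\mathcal Rq_U\|_{\HS}+\|\nabla\mathcal Rq_U\|_{\HS}\bigr)\le\frac{\Lambda^C}{\sqrt n},\qquad
 \int|\mathcal Dq_U|\le\Lambda^C\|\mathcal K_U\|_{\HS},\qquad
 \|\mathcal K_U\|_{\HS}\le\frac{\Lambda^C}{\sqrt n}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:reg1} we have $|u_j|\le\Lambda^6/\sqrt n$, and
$|\kappa_j|\le C\Lambda^3$. This gives the bound on $\mathcal K_U$. The derivative of
$\mathcal K_{e^{t\Omega}U}$ at $t=0$ has norm at most
\[
 3\sum_j|\kappa_j|\,|u_j|^2\,|(\Omega U)_j|\le\Lambda^Cn^{-1/2}\|\Omega\|_{\HS}.
\]
The other assertions about $q_U$ follow, because it is a combination of at most
$\Lambda^3$ third derivatives of $\gamma$ whose coefficients are the entries of
$-\mathcal K_U/6$.

We turn to \eqref{eq:llt}. The coordinates of $U^\top Y$ are sub-gaussian with
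constant $C\Lambda$, so $\PP(|U^\top Y|>\Lambda^3)\le e^{-\Lambda}$. By
\eqref{eq:scores}, \eqref{eq:crude} and Cauchy--Schwarz, the contribution of $f_U$
to the integral over $|\zeta|>\Lambda^3$ is at most
$(n/\tau)^2e^{-\Lambda/2}\le1/n$. The same bound holds for $q_U$ by Gaussian decay.
Fix from now on $|\zeta|\le\Lambda^3$.

Write $\widehat h(\lambda)=\int e^{\lambda\cdot x}h(x)\,dx$ for
$\lambda\in\mathbb C^m$, and put $w=U\lambda$. Then $\widehat{f_U}(\lambda)=\Phi(w)$
and $\widehat{q_U}(\lambda)=e^{w\cdot w/2}R_3(w)$, where
\[
 \Phi(w)=\prod_j\varphi_j(w_j),\qquad R_3(w)=\tfrac16\sum_j\kappa_jw_j^3 .
\]
Define
\[
 V(w)=(\nabla-w)\bigl[\Phi(w)-e^{w\cdot w/2}R_3(w)\bigr]\in\mathbb C^n .
\]
The transform of $\mathcal D(f_U-q_U)$ is $U^\top V(w)$. Since $w\cdot\Omega w=0$,
the transform of $\langle\mathcal R(f_U-q_U),\Omega\rangle$ is $V(w)\cdot\Omega w$.
By Fourier inversion along $\lambda=\zeta+\ii s$, the integrand in \eqref{eq:llt} is
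at most
\begin{equation}\label{eq:inversion}
 (2\pi)^{-m}\int_{\R^m}e^{-|\zeta|^2}(1+|\lambda|)\,|V(U\lambda)|\,ds .
\end{equation}
Note that $e^{-|\zeta|^2}|e^{w\cdot w/2}|=e^{-|\zeta|^2/2-|s|^2/2}$.

\medskip\noindent\textit{Low frequencies.}
Let $|s|\le\Lambda^3$, so that $|w_j|\le2\Lambda^9/\sqrt n$. The function
$\log\varphi_j$ is analytic and bounded by $1$ on a disc of radius $c/\Lambda$.
Cauchy's estimates therefore give $\Phi(w)=e^{w\cdot w/2+R(w)}$, where
\[
 |R(w)|\le C\Lambda^3\sum_j|w_j|^3,\qquad
 |\partial_jR(w)-\tfrac12\kappa_jw_j^2|\le C\Lambda^4|w_j|^3 .
\]
Thus $|R|+|\nabla R|\le\Lambda^C/\sqrt n$ and
$|\nabla R-\nabla R_3|\le\Lambda^C/n$. Since
\[
 V=e^{w\cdot w/2}\bigl((e^R-1)\nabla R+\nabla R-\nabla R_3\bigr),
\]
this range contributes at most $\gamma(\zeta)\Lambda^C/n$ to \eqref{eq:inversion}.

\medskip\noindent\textit{High frequencies.}
Let $|s|>\Lambda^3$. The part of $V$ coming from $R_3$ contributes at most
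$e^{-\Lambda^5}$, by Gaussian decay. For the other part, the expansion above at $s=0$
shows that $e^{-|\zeta|^2}\Phi(U\zeta)\le2$. In $\partial_j\Phi$ we use
$|\varphi_j'(w_j)|\le C$ and apply \eqref{eq:mgf} to the remaining factors. Omitting
one factor is harmless, as $\omega_j\le2$ and $(Us)_j^2\le|s|^2/2$. We obtain
\[
 e^{-|\zeta|^2}|(\nabla-w)\Phi(w)|\le C(\sqrt n+|s|)
 \min\bigl\{e^{-c\,\omega(Us)},\,e^{-\tau^2|s|^2/4}\bigr\}.
\]
For $\Lambda^3<|s|\le e^\Lambda$, condition \eqref{eq:reg2} gives
$\omega(Us)\ge\Lambda^6/4$, and this region has volume at most $e^{C\Lambda^2}$. For
$|s|>e^\Lambda$ we have $\tau^2|s|^2\ge|s|$. The high frequencies therefore
contribute at most $Ce^{-\Lambda^5}$ to \eqref{eq:inversion}.

Integrating both contributions over the ball $|\zeta|\le\Lambda^3$, whose volume is
at most $e^{\Lambda^2}$, proves \eqref{eq:llt}.
\end{proof}

\section{The total variation bound}\label{sec:5}

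Let $B$ have $k\le\Lambda$ orthonormal columns, let $H$ be their span, and let
$b_r\in\R^k$ be the rows of $B$. We will use repeatedly that
\begin{equation}\label{eq:sumb}
 \sum_r|b_r|\le\sqrt{nk}.
\end{equation}
Put $X=A^{-1}B$. Let $O$ be an independent Haar orthogonal $k\times k$ matrix, and
set
\[
 W=(X^\top X)^{-1/2}O,\qquad Q=XW .
\]
Given $A$, the matrix $Q$ is a uniformly random orthonormal basis of $A^{-1}H$, and
\[
 AQ=BW,\qquad W=B^\top AQ,\qquad X=QW^{-1}.
\]
The subspace $A^{-1}H$ is the kernel of $(\Id-BB^\top)A$. In the Gaussian case this
kernel is uniformly distributed and independent of $B^\top A$. The pair $(Q,W)$ then
has law $\nu$, the product of the uniform measure on orthonormal $k$-frames and the
standard Gaussian measure on $\R^{k\times k}$. Our goal is to show that its law is
always close to $\nu$.

Let $\psi^{(r)}$ be the vector associated with $Y_r$ in Section~\ref{sec:4}, and let
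$\Psi$ be the matrix with these rows. Define
\[
 \Iang=\E\Bigl\|\E\Bigl[\sum_rY_r\wedge\psi^{(r)}\Bigm|Q,W\Bigr]\Bigr\|_{\HS},\qquad
 \Irad=\E\bigl\|\E\bigl[B^\top(\Psi-A)Q\bigm|Q,W\bigr]\bigr\|_{\HS}.
\]
The first lemma reduces the problem to these two quantities.

\begin{lemma}\label{lem:reduce}
The law of $Q$ is within total variation distance $C\Iang/\sqrt n$ of the uniform
measure. Moreover,
\[
 \TV\bigl((Q,W),\nu\bigr)\le\frac{C\Iang}{\sqrt n}+C\Irad,\qquad
 \E\|AQ\|_{\HS}\le1+k^2+\Irad .
\]
\end{lemma}

\begin{proof}
Since $A$ has a density, $(Q,W)$ has a density $\rho$ with respect to $\nu$. We
compute its weak derivatives.

Let $\Omega$ be antisymmetric. Replacing $A$ by $Ae^{t\Omega}$ replaces $(Q,W)$ by
$(e^{-t\Omega}Q,W)$. The density of $Ae^{t\Omega}$ is differentiable in $t$ in the
$L^1$ sense, and its logarithmic derivative at $t=0$ is
$\langle\Omega,\sum_rY_r\wedge\psi^{(r)}\rangle$. Pushing forward, we get
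\[
 \frac d{dt}\Big|_{t=0}\rho(e^{t\Omega}Q,W)
 =\rho(Q,W)\,\Bigl\langle\Omega,\E\Bigl[\sum_rY_r\wedge\psi^{(r)}\Bigm|Q,W\Bigr]\Bigr\rangle .
\]
Let $\bar\rho(W)$ be the average of $\rho$ over $Q$. The group $SO(n)$ acts
transitively on $k$-frames. Applying the second inequality in \eqref{eq:Poincare} for
each $W$ gives
\[
 \|\rho-\bar\rho\|_{L^1(\nu)}\le C\Iang/\sqrt n,
\]
which implies the first assertion.

Next condition on $(\Id-BB^\top)A$ and on $Q$. The conditional law of $Q$ given $A$
depends only on $(\Id-BB^\top)A$, so the conditional density of $B^\top A$ is
proportional to the density of $A$. For $\Delta\in\R^{k\times k}$, translating $A$ by
$B\Delta Q^\top$ translates $W$ by $\Delta$. Integration by parts in this direction
gives
\begin{equation}\label{eq:ibp}
 \E\langle\nabla_Wh(Q,W),\Delta\rangle
 =\E\bigl[h(Q,W)\,\langle W+B^\top(\Psi-A)Q,\Delta\rangle\bigr]
\end{equation}
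for bounded smooth $h$ with bounded derivatives. In other words,
$\nabla_W\rho=-\rho\,\E[B^\top(\Psi-A)Q\mid Q,W]$. The first inequality in
\eqref{eq:Poincare} now gives $\|\bar\rho-1\|_{L^1}\le C\Irad$, and the second
assertion follows.

Finally, apply \eqref{eq:ibp} to each component of the vector field
$F(W)=W/(1+\|W\|_{\HS}^2)^{1/2}$ and add. This field has norm at most $1$ and
divergence at most $k^2$, so $\E\langle F(W),W\rangle\le k^2+\Irad$. It remains to
note that $\langle F(W),W\rangle\ge\|W\|_{\HS}-1$ and $\|W\|_{\HS}=\|AQ\|_{\HS}$.
\end{proof}

We estimate $\Iang$ and $\Irad$ one row at a time. Let $A_{-r}$ and $B_{-r}$ be
obtained by deleting row $r$, and let $\mathcal F_r$ be the $\sigma$-algebra
generated by $A_{-r}$ and $O$. The subspace
\[
 E_r=A^{-1}(H+\R e_r)=\{x:A_{-r}x\in\operatorname{Im}B_{-r}\}
\]
depends only on $A_{-r}$. Choose an orthonormal basis $U_r$ of it as a measurable
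function of $A_{-r}$, and put $\zeta_r=U_r^\top Y_r$. The columns of $X$ lie in
$E_r$, and $AU_r$ is determined by $A_{-r}$ and $\zeta_r$. Hence $X$, and with it
$(Q,W)$, is measurable with respect to $\mathcal F_r$ and $\zeta_r$.

Let $f_r,q_r,\mathcal K_r$ be the objects of Section~\ref{sec:4} for the row $Y_r$ and
the matrix $U_r$. Then $f_r$ is the conditional density of $\zeta_r$ given
$\mathcal F_r$. Let $\mathcal E_r\in\mathcal F_r$ be the event that $E_r$ is regular.
By Proposition~\ref{prop:regular}, \eqref{eq:scores} and \eqref{eq:crude},
\begin{equation}\label{eq:bad}
 \E\Bigl[\mathbf 1_{\mathcal E_r^c}\int\bigl(\|\mathcal Rf_r\|_{\HS}+|\mathcal Df_r|\bigr)\Bigr]
 \le2e^{-\Lambda}(n/\tau)^2\le\frac1n .
\end{equation}
We begin with the radial part.

\begin{lemma}\label{lem:radial}
We have
\begin{equation}\label{eq:radial}
 \Irad\le\Lambda^C\sum_r|b_r|\Bigl(\frac1n+\E\bigl[\mathbf 1_{\mathcal E_r}\|\mathcal K_r\|_{\HS}\bigr]\Bigr).
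\end{equation}
In particular, $\E\|AQ\|_{\HS}\le\Lambda^C$.
\end{lemma}

\begin{proof}
Since $Q=U_rU_r^\top Q$ for every $r$,
\[
 B^\top(\Psi-A)Q=\sum_rb_r\,\bigl(U_r^\top(\psi^{(r)}-Y_r)\bigr)^\top U_r^\top Q .
\]
Condition the $r$-th term first on $\mathcal F_r$ and $\zeta_r$. By
\eqref{eq:scores} and $\|U_r^\top Q\|_{\op}\le1$, we obtain
$\Irad\le\sum_r|b_r|\,\E\int|\mathcal Df_r|$. Now \eqref{eq:radial} follows from
Lemma~\ref{lem:llt} and \eqref{eq:bad}. The last bound in \eqref{eq:q} and
\eqref{eq:sumb} give $\Irad\le\Lambda^C$, and Lemma~\ref{lem:reduce} completes the
proof.
\end{proof}

This rough bound is enough for the reflection argument, which is the main step.

\begin{lemma}\label{lem:angular}
We have $\Iang\le\Lambda^C$. In particular, the law of $A^{-1}H$ is within total
variation distance $\Lambda^C/\sqrt n$ of the uniform measure on the Grassmannian.
\end{lemma}

\begin{proof}
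By duality there is a matrix-valued function $h$ with $\|h\|_{\HS}\le1$ such that
\[
 \Iang=\sum_r\E\langle h(Q,W),Y_r\wedge\psi^{(r)}\rangle .
\]
Fix $r$ and condition on $\mathcal F_r$. Then $h(Q,W)=h_r(\zeta_r)$ for some function
$h_r$. By \eqref{eq:scores}, \eqref{eq:bad} and \eqref{eq:llt}, the $r$-th term is
\[
 \E\int\langle h_r,\mathcal Rf_r\rangle\le\frac{\Lambda^C}n+\E[\mathbf 1_{\mathcal E_r}J_r],
 \qquad\text{where}\quad J_r=\int\langle h_r,\mathcal Rq_r\rangle .
\]
We claim that
\begin{equation}\label{eq:Jr}
 \E[\mathbf 1_{\mathcal E_r}J_r]\le\Lambda^C|b_r|/\sqrt n .
\end{equation}
If $|b_r|>1/2$, this is immediate from \eqref{eq:q}.

Suppose that $|b_r|\le1/2$. Then $|B_{-r}x|\ge|x|/2$ for all $x\in\R^k$. So there is
a unique matrix $S_r$ with $A_{-r}U_r=B_{-r}S_r$, it is $\mathcal F_r$-measurable, and
$\|S_r\|_{\op}\le2\|AU_r\|_{\HS}$. Put $\zeta_*=S_r^\top b_r$. If we write
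$X=U_r\Xi$, the equation $AX=B$ is equivalent to
\[
 S_r\Xi=\Id,\qquad(\zeta_r-\zeta_*)^\top\Xi=0 .
\]
This system is unchanged when $\zeta_r$ is replaced by $2\zeta_*-\zeta_r$. Hence
$h_r(2\zeta_*-\zeta)=h_r(\zeta)$ for almost every $\zeta$. Since $\mathcal Rq_r$ is
odd, a change of variables gives
\[
 J_r=\frac12\int\bigl\langle h_r(\zeta),\,\mathcal Rq_r(\zeta)-\mathcal Rq_r(\zeta-2\zeta_*)\bigr\rangle\,d\zeta
 \le|\zeta_*|\int\|\nabla\mathcal Rq_r\|_{\HS}.
\]
On $\mathcal E_r$ the last integral is at most $\Lambda^C/\sqrt n$, by \eqref{eq:q}.
Lemma~\ref{lem:radial}, applied to the subspace $H+\R e_r$, gives
$\E|\zeta_*|\le2|b_r|\,\E\|AU_r\|_{\HS}\le\Lambda^C|b_r|$. This proves \eqref{eq:Jr}.

Summing over $r$ and using \eqref{eq:sumb} gives $\Iang\le\Lambda^C$. The last
assertion follows from Lemma~\ref{lem:reduce}.
\end{proof}

We now know that the subspaces $E_r$ are nearly uniform. This produces cancellation
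in $\mathcal K_r$, which improves the radial bound.

\begin{proposition}\label{prop:TV}
Under \eqref{eq:standing}, every $n\times k$ matrix $B$ with $k\le\Lambda$ satisfies
\[
 \TV(A^{-1}B,G^{-1}B)\le\Lambda^C/\sqrt n .
\]
\end{proposition}

\begin{proof}
Multiplication on the right by a fixed matrix does not increase total variation, so
we may assume that $B$ has orthonormal columns. The norm $\|\mathcal K_U\|_{\HS}$
depends on $U$ only through its column span. If $U$ is uniformly distributed, its law
is invariant under sign changes of the rows, and therefore
\[
 \E\|\mathcal K_U\|_{\HS}^2=\sum_j\kappa_j^2\,\E|u_j|^6\le\Lambda^C/n^2 .
\]
By Lemma~\ref{lem:angular} for $H+\R e_r$, the law of $E_r$ is within
$\Lambda^C/\sqrt n$ of uniform. By \eqref{eq:q}, the variable
$\mathbf 1_{\mathcal E_r}\|\mathcal K_r\|_{\HS}$ never exceeds $\Lambda^C/\sqrt n$.
Hence
\[
 \E\bigl[\mathbf 1_{\mathcal E_r}\|\mathcal K_r\|_{\HS}\bigr]
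 \le\frac{\Lambda^C}n+\frac{\Lambda^C}{\sqrt n}\cdot\frac{\Lambda^C}{\sqrt n}.
\]
Now \eqref{eq:radial} and \eqref{eq:sumb} give $\Irad\le\Lambda^C/\sqrt n$. By
Lemmas~\ref{lem:reduce} and~\ref{lem:angular}, the law of $(Q,W)$ is within
$\Lambda^C/\sqrt n$ of $\nu$. Since $X=QW^{-1}$, the proposition follows.
\end{proof}

It remains to remove the smoothing. We will use that, by the description of $\nu$ for
$k=1$,
\begin{equation}\label{eq:gauss}
 G^{-1}b\quad\text{has the law of}\quad|b|\,\theta/g_0
\end{equation}
for every fixed $b\in\R^n$, where $\theta$ is uniform on the sphere and $g_0$ is an
independent standard Gaussian variable.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\tau=\delta n^{-5}$ and $\Lambda=C(K+k+\log(n/\delta))$. We may assume that $n$
is large and $\Lambda\le n^{c_0}$, since otherwise \eqref{eq:prob} is negative for a
suitable constant. Let $G'$ be an independent standard Gaussian matrix and put
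$A_\tau=A+\tau G'$. The matrix $A_\tau/\sqrt{1+\tau^2}$ satisfies
\eqref{eq:standing} with $\tau/\sqrt{1+\tau^2}$ in place of $\tau$. Also
$\TV(\sqrt{1+\tau^2}\,G,G)\le Cn^2\tau^2$. Proposition~\ref{prop:TV} therefore gives
\begin{equation}\label{eq:smoothTV}
 \TV(A_\tau^{-1}B,G^{-1}B)\le\Lambda^C/\sqrt n ,
\end{equation}
and we couple so that the two matrices are equal outside an event of this
probability.

If the densities of the entries have total variation at most $1/\delta$, then
$\TV(A,A_\tau)\le n^2\tau/\delta\le n^{-3}$. Together with \eqref{eq:smoothTV}, this
proves the second assertion.

For the first assertion, let $g$ be an independent standard Gaussian vector. Given
$A_\tau$, we have $|A_\tau^{-1}g|\ge\|A_\tau^{-1}\|_{\op}/2$ with probability at least
$1/2$. Applying \eqref{eq:smoothTV} to the single column $g$ and using
\eqref{eq:gauss}, we get
\[
 \PP\bigl(\|A_\tau^{-1}\|_{\op}>n\bigr)\le2\,\PP\bigl(|g|/|g_0|>n/2\bigr)+\frac{2\Lambda^C}{\sqrt n}
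 \le\frac{\Lambda^C}{\sqrt n}.
\]
Also $\|G'\|_{\op}\le n$ with probability at least $1-2e^{-n}$. When both norms are at
most $n$, the Neumann series shows that $A$ is invertible and that
$\|A^{-1}-A_\tau^{-1}\|_{\op}\le2\tau n^3\le\delta$.
\end{proof}

\section{Smallest singular values and singular vectors}\label{sec:6}

In this section $A$ satisfies the hypotheses of Theorem~\ref{thm:smin}, with $p$ a
large absolute constant, and $n$ is large. We pass from low-rank to full-rank matrices
by multiplying with a random sketch. We first record the form of
Theorem~\ref{thm:main} that holds under a moment assumption.

\begin{lemma}\label{lem:moment}
Let $k=\lceil n^{3/p}\rceil$. For every $n\times k$ matrix $B$ there is a coupling
under which, with probability at least $1-Cn^{-1/4}$, the matrix $A$ is invertible and
$\|A^{-1}B-G^{-1}B\|_{\op}\le n^{-10}\|B\|_{\op}$.
\end{lemma}

\begin{proof}
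Put $L=n^{3/p}$. For each entry $a$, independently, choose an event of probability
$Kn^{-3}$ that contains $\{|a|>L\}$, enlarging the probability space if necessary. The
conditional $p$-th moment of $a$ on this event is at most $L^p$. On the event, replace
$a$ by its conditional mean plus a random sign times its conditional standard
deviation. The new entry has mean zero and variance one, and is bounded by $2L$. The
new matrix equals $A$ with probability at least $1-K/n$. Apply
Theorem~\ref{thm:main} to it with $\delta=n^{-10}$.
\end{proof}

Let $D\ne0$ be an $n\times n$ matrix and let $T\subset\R^n$ be a compact set
containing a nonzero vector. Write $\|x\|_T=\max_{y\in T}|\langle x,y\rangle|$ and
$\sigma=\|D\|_{\HS}\,\E\|g\|_T/\sqrt n$. For a matrix $Z$, put
\[
 m(Z)=\max_{y\in T}|Z^\top y|=\max_{|x|=1}\|Zx\|_T,\qquad \ell(Z)=\E_g\|Zg\|_T .
\]
Then $m(Z)\le C\ell(Z)$. By the Paley--Zygmund and Kahane inequalities,
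\begin{equation}\label{eq:PZ}
 \PP_g\bigl(\|Zg\|_T\ge\ell(Z)/2\bigr)\ge c .
\end{equation}
Set $Z_G=G^{-1}D$ and $Z_A=A^{-1}D$, with $Z_A=0$ if $A$ is singular. The next lemma
shows that $\sigma$ is the correct scale for Gaussian entries.

\begin{lemma}\label{lem:gaussian}
For all $t,\varepsilon>0$,
\[
 \PP\bigl(\|Z_Gg\|_T>t\sigma\bigr)+\PP\bigl(\ell(Z_G)>t\sigma\bigr)\le C/t,\qquad
 \PP\bigl(m(Z_G)\le\varepsilon\sigma\bigr)\le C\varepsilon^{1/3}+Ce^{-cn}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:gauss}, $\|Z_Gg\|_T$ has the law of $|Dg|\,\|\theta\|_T/|g_0|$. The
numerator has mean at most $C\sigma$, and $\PP(|g_0|\le u)\le u$. This bounds the
first probability, and \eqref{eq:PZ} then bounds the second.

For the last bound, write $G=\sum_ls_lu_lv_l^\top$ with $s_1\le\dots\le s_n$, where
the two frames are Haar distributed and independent of each other and of the $s_l$.
Choose $y\in T$ with $|\langle v_1,y\rangle|=\|v_1\|_T$. Given the $v_l$ and $s_l$,
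the vector $G^{-\top}y$ has length at least $\|v_1\|_T/s_1$ and a uniform direction
$\theta$. Hence $m(Z_G)\ge|D^\top\theta|\,\|v_1\|_T/s_1$. Every nonzero seminorm
satisfies $\PP(\|g\|\le u\,\E\|g\|)\le Cu$, by~\cite{Latala}. We also have
$\PP(|g|>2\sqrt n)\le e^{-cn}$ and $\PP(s_1>1/(u\sqrt n))\le Cu$, the latter
by~\cite{Edelman}. Apply these bounds to the three factors with
$u=C\varepsilon^{1/3}$.
\end{proof}

We can now compare $Z_A$ and $Z_G$ uniformly over $T$.

\begin{proposition}\label{prop:sketch}
There is a coupling under which, with probability at least $1-Ck^{-1/8}$, the matrix
$A$ is invertible and
\[
 \max_{y\in T}\bigl||Z_A^\top y|-|Z_G^\top y|\bigr|\le Ck^{-1/4}\sigma .
\]
Here $k=\lceil n^{3/p}\rceil$.
\end{proposition}

\begin{proof}
Let $\Gamma$ be an $n\times k$ standard Gaussian matrix. Given $\Gamma$, couple $A$
and $G$ by Lemma~\ref{lem:moment} with $B=D\Gamma$. The coupling is built from maximal
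couplings and conditional distributions, so it depends measurably on $\Gamma$. Each of
$A$ and $G$ is then independent of $\Gamma$. We have
$\|D\Gamma\|_{\op}\le n\|D\|_{\HS}$ with probability at least $1-1/n$, and
$\max_T|y|\le C\,\E\|g\|_T$. So with probability at least $1-Cn^{-1/4}$, the matrix
$A$ is invertible and
\begin{equation}\label{eq:samesketch}
 \max_{y\in T}|\Gamma^\top Z_A^\top y-\Gamma^\top Z_G^\top y|\le Cn^{-8}\sigma .
\end{equation}
Applying \eqref{eq:samesketch} to the first column of $\Gamma$ transfers the bound on
$\|Z_Gg\|_T$ in Lemma~\ref{lem:gaussian} to $\|Z_Ag\|_T$. By \eqref{eq:PZ}, both
$\ell(Z_A)$ and $\ell(Z_G)$ are therefore at most $k^{1/8}\sigma$ with probability at
least $1-Ck^{-1/8}$.

For fixed $Z$, the matrix deviation inequality \cite[Theorem 9.1.1]{Ver} for the set
$Z^\top T$ states that
\[
 \E_\Gamma\max_{y\in T}\bigl|k^{-1/2}|\Gamma^\top Z^\top y|-|Z^\top y|\bigr|\le C\ell(Z)/\sqrt k .
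\]
Apply this to $Z_A$ and $Z_G$, use Markov's inequality at level $k^{-1/4}\sigma$, and
combine the result with \eqref{eq:samesketch}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smin}]
Take $D=M^{-1}$, and let $T$ be the unit ball of the dual norm. For invertible $A$ we
have $s(MA)=1/m(Z_A)$. Proposition~\ref{prop:sketch} gives
$|m(Z_A)-m(Z_G)|\le Ck^{-1/4}\sigma$, and Lemma~\ref{lem:gaussian} gives
$m(Z_G)\ge k^{-1/8}\sigma$. Both hold with probability at least $1-Ck^{-1/24}$, which
proves the first assertion. The tail bounds follow from it and
Lemma~\ref{lem:gaussian}, since $m(Z_G)\le C\ell(Z_G)$.
\end{proof}

When $M^{-1}$ and $N^{-1}$ are large in many directions, the Gaussian law is
explicit. Recall that the stable rank of a matrix $D$ is
$\|D\|_{\HS}^2/\|D\|_{\op}^2$.

\begin{corollary}\label{cor:edelman}
Let $A$ be as in Theorem~\ref{thm:smin}, with $K$ fixed and $n\to\infty$. If the
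stable ranks of $M^{-1}$ and $N^{-1}$ tend to infinity, then for every $t\ge0$,
\[
 \PP\Bigl(s_{\min}(MAN)\le\frac{t\sqrt n}{\|M^{-1}\|_{\HS}\|N^{-1}\|_{\HS}}\Bigr)
 \longrightarrow1-e^{-t-t^2/2}.
\]
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:smin} we may take $A=G$. Normalize so that
$\|M^{-1}\|_{\HS}=\|N^{-1}\|_{\HS}=\sqrt n$. In the notation of the proof of
Lemma~\ref{lem:gaussian},
\[
 N^{-1}G^{-1}M^{-1}=\sum_ls_l^{-1}(N^{-1}v_l)(M^{-\top}u_l)^\top .
\]
Fix $q\ge2$. The Gram matrix of $N^{-1}v_1,\dots,N^{-1}v_q$ has mean $\Id$, and the
variances of its entries are at most $C$ divided by the stable rank of $N^{-1}$. The
same holds for the vectors $M^{-\top}u_l$ and the stable rank of $M^{-1}$. So the sum
of the first $q$ terms has norm $(1+o(1))/s_1$ in probability.

By sign symmetry, the sum of the other terms has expected squared Hilbert--Schmidt
norm $\E\sum_{l>q}s_l^{-2}$. By interlacing, this is at most
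$\E\operatorname{tr}(G_qG_q^\top)^{-1}=(n-q)/(q-1)$, where $G_q$ is $G$ with $q$ rows
deleted. Divide by $\sqrt n$, and let first $n$ and then $q$ tend to infinity. The
claim reduces to Edelman's law~\cite{Edelman}, which states that
$\PP(\sqrt n\,s_1\le t)\to1-e^{-t-t^2/2}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:vectors}]
For invertible $A$ we have $z=\pm A^{-1}e_n/|A^{-1}e_n|$. By \eqref{eq:gauss}, the
direction of $G^{-1}e_n$ is uniform, and its length is at least $1/n$ with probability
at least $1-e^{-n}$. Part (a) follows from Theorem~\ref{thm:main} with $B=e_n$. We
take $\delta=e^{-2n^c}$ for the first assertion and a constant $\delta$ for the
second.

For (b), put $\Sigma_A=(A^\top A)^{-1}$ and $\Sigma_G=(G^\top G)^{-1}$. Apply
Proposition~\ref{prop:sketch} and Lemma~\ref{lem:gaussian} with $D=\Id$ and
$T=\{e_i\pm e_j\}$, so that $\sigma\le C\sqrt{\log n}$. Since
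$|Z_A^\top y|^2=y^\top\Sigma_Ay$, polarization shows that with probability $1-o(1)$,
\[
 \max_{i,j}|(\Sigma_A-\Sigma_G)_{ij}|\le n^{-c},\qquad
 \max_{i,j}|(\Sigma_G)_{ij}|\le\log^4n .
\]
In particular $\|\Sigma_A-\Sigma_G\|_{\op}\le n^{1-c}$. Let $\lambda_A,\lambda_G$ be
the largest eigenvalues of the two matrices. Their eigenvectors are $v$ and a uniform
vector $\theta$.

The pair $(ns_1^2,ns_2^2)$ converges in law to a pair of almost surely distinct
positive random variables~\cite{RR}. So with probability $1-o(1)$, the eigenvalue
$\lambda_G$ exceeds the other eigenvalues of $\Sigma_G$ by at least $n/\log n$. After
matching signs, the Davis--Kahan theorem gives $|v-\theta|\le Cn^{-c}\log n$. Now take
the supremum norm in
\[
 \lambda_A(v-\theta)=(\Sigma_A-\Sigma_G)v+\Sigma_G(v-\theta)+(\lambda_G-\lambda_A)\theta .
\]
With probability $1-o(1)$, the right-hand side is at most $Cn^{1/2-c}\log^5n$ and
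$\lambda_A\ge n/(2\log n)$. This proves (b), with a smaller constant $c$.

Finally, the limits in (c) hold for $\theta=g/|g|$, by independence of the coordinates
of $g$ and concentration of $|g|$. The errors in (a) and (b) are too small to affect
them.
\end{proof}

\end{document}
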